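\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\Wp}{\mathcal W_p}
\newcommand{\dwp}{d_{\mathcal W_p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dir}{dir}

\title[Wasserstein rigidity without surjectivity]{Wasserstein rigidity over $\R^n$ without smoothness or surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all isometric embeddings between the $p$-Wasserstein spaces over two normed spaces of the same dimension $n\ge2$, for arbitrary norms and all $1\le p<\infty$. For $p>1$ every such embedding is surjective. It is a push-forward, composed when $p=2$ with a rotation of a Euclidean summand about the barycenter. For $p=1$ the embeddings are exactly the convex combinations of a dilated push-forward and a fixed measure.
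\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

Let $(X,d_X)$ be a complete separable metric space and let $1\le p<\infty$. The Borel probability measures on $X$ with finite $p$-th moment form the Wasserstein space $\Wp(X)$, whose metric is
\[
\dwp(\mu,\nu)=\min\big(\E\, d_X^p(Z,Z')\big)^{1/p}.
\]
The minimum runs over all couplings, that is, over all pairs of random points $Z,Z'$ with laws $\mu,\nu$. We refer to \cite{Villani} for the basic theory.

By an \emph{isometric embedding} we mean a distance-preserving map, and by an \emph{isometry} a surjective one. Each isometry $\psi$ of $X$ gives an isometry $\psi_\#$ of $\Wp(X)$ by push-forward. The space $\Wp(X)$ is called \emph{isometrically rigid} if it has no other isometries.

Kloeckner \cite{K} found that rigidity fails for $p=2$ over Euclidean space, where one can rotate every measure about its own barycenter. Che, Galaz-Garc\'ia, Kerin and Santos-Rodr\'iguez \cite{CGKS} extended this construction to spaces with a Hilbert factor. For $p\ne2$, Geh\'er, Titkos and Virosztek \cite{GTV1,GTV2} proved rigidity over the line and over Hilbert spaces, and the plane with the maximum norm was treated in \cite{BKTV}. Our starting point is the theorem of Balogh, Str\"oher, Titkos and Virosztek \cite[Theorem 1.1]{BSTV}: the space $\Wp(\R^n,d_N)$ is rigid if $p\neq2$ and the norm $N$ is strictly convex and $C^2$-smooth. Very recently Lenze \cite{L}, building on joint work with Alattar and Che \cite{ACL}, determined the isometries of $\Wp(X)$ for every geodesic Polish space $X$ and $1<p<\infty$. This covers all norms when $p>1$.

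These theorems concern surjective maps. Their proofs recognize special measures by metric properties which quantify over the whole Wasserstein space, and an embedding need not preserve such properties. Isometric embeddings have been classified over discrete spaces \cite{GTV0}, over $[0,1]$, and over $\R$ for $p\neq1,2$ \cite{GTV1}; see also \cite{BTV} for embeddability questions over the Heisenberg group. Already over $\R$ there are many non-surjective embeddings, since one may add a fixed quantile function to the quantile function of every measure.

In this paper we remove smoothness, strict convexity and surjectivity from the theorem of \cite{BSTV}, and we treat every exponent. From now on,
\begin{center}
\emph{$X$ and $Y$ are real normed spaces of the same finite dimension $n\ge2$.}
\end{center}
Write $m(\mu)$ for the barycenter of $\mu$. For a linear map $U:X\to X$, let $\Phi_U(\mu)$ be the push-forward of $\mu$ under $x\mapsto m(\mu)+U(x-m(\mu))$. We call $U$ a \emph{partial rotation} if there is a decomposition $X=H\oplus H'$ with
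\[
\|h+h'\|^2=\|h\|^2+\|h'\|^2\qquad(h\in H,\ h'\in H'),
\]
such that $H$ is Euclidean, $U$ acts orthogonally on $H$, and $U$ fixes $H'$ pointwise. We allow $H=\{0\}$.

\begin{theorem}\label{thm1}
Let $1<p<\infty$. Every isometric embedding $\Phi:\Wp(X)\to\Wp(Y)$ is surjective. More precisely, the isometric embeddings are the maps
\[
\Phi=\psi_\#\quad\text{if }p\ne2,\qquad\qquad \Phi=\psi_\#\circ\Phi_U\quad\text{if }p=2,
\]
where $\psi:X\to Y$ is an affine isometry and $U$ is a partial rotation of $X$.
\end{theorem}

For $p=1$ the distance of two measures depends only on their difference. This produces one family of non-surjective embeddings, and we show that there are no others.

\begin{theorem}\label{thm2}
The isometric embeddings $\Phi:\W_1(X)\to\W_1(Y)$ are the maps
\[
\Phi(\mu)=a\,(a^{-1}\psi)_\#\mu+(1-a)\nu,
\]
where $0<a\le1$, $\nu\in\W_1(Y)$, and $\psi:X\to Y$ is an affine isometry.
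\end{theorem}

If $a<1$, the range of this map contains at most one Dirac mass. So we have the following consequence.

\begin{corollary}
For every norm $N$ on $\R^n$, $n\geq2$, the space $\W_1(\R^n,d_N)$ is isometrically rigid. Moreover, every isometric self-embedding whose range contains two Dirac masses is the push-forward by an isometry.
\end{corollary}

For surjective $\Phi$, Theorem \ref{thm1} is contained in \cite{L}; our proof does not use that result. The assumptions on the dimensions cannot be dropped. Translation of quantile functions shows that both theorems fail for $n=1$. If $X\times X$ carries the norm $(\frac12\|x\|^p+\frac12\|x'\|^p)^{1/p}$, then $\mu\mapsto\mu\otimes\mu$ is an isometric embedding. Thus both descriptions fail for targets of larger dimension, and for self-embeddings over the infinite-dimensional space $\ell_p$. For a target of smaller dimension there is no embedding at all, as one sees by enlarging the target to dimension $n$ and applying the theorems.

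The paper is organized as follows. In Section \ref{sec:dirac} a volume comparison replaces the metric characterization of Dirac masses. In Section \ref{sec:dual} we look at an embedding from far away and derive a duality relation. Section \ref{sec:p} uses this relation to prove Theorem \ref{thm1}, first for embeddings which fix the Dirac masses and then in general. The case $p=1$ needs a different method. We solve a linear version of the problem in Section \ref{sec:linear}, and apply it to the derivatives of $\Phi$ in Section \ref{sec:one}.

\section{Expanding maps and Dirac masses}\label{sec:dirac}

The first lemma is used for all $p$. We write $B_X$ for the closed unit ball of $X$.

\begin{lemma}\label{lem:expand}
Let $A\subset X$ be dense, with $0\in A$. Suppose that $s:A\to Y$ satisfies
\[
\|s(x)\|\le\|x\|\quad\text{and}\quad\|s(x)-s(x')\|\ge\|x-x'\|\qquad(x,x'\in A).
\]
Then $s$ is the restriction of a linear isometry of $X$ onto $Y$.
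\end{lemma}

\begin{proof}
The inverse of $s$ extends to a $1$-Lipschitz map $G$ on $S=\overline{s(A)}$, with $G(0)=0$. By compactness, $G(S\cap rB_Y)=rB_X$ for all $r>0$. Extend $G$ to a Lipschitz map on $Y$, and normalize the Lebesgue measures so that both unit balls have volume one. At almost every point of $S$ we have $DG(B_Y)\subset B_X$, so the Jacobian $JG$ is at most $1$. The area formula gives
\[
r^n\le\int_{S\cap rB_Y}JG\le|S\cap rB_Y|\le r^n .
\]
Hence the closed set $S$ is all of $Y$, and at some point $T=DG$ maps $B_Y$ onto $B_X$. Then $T^{-1}G$ is a $1$-Lipschitz map of the compact space $rB_Y$ onto itself. Such a map is an isometry \cite[Theorem 1.6.15]{BBI}. Thus $G$ is an isometry of $Y$ onto $X$, and it is linear by the Mazur--Ulam theorem.
\end{proof}

Until the end of Section \ref{sec:p} we assume $p>1$. Suppose that $\dwp(\eta_1,\eta_2)=\lambda\dwp(\eta_0,\eta_1)$ and $\dwp(\eta_0,\eta_2)=(1+\lambda)\dwp(\eta_0,\eta_1)$. If we glue optimal couplings $(Z_0,Z_1)$ and $(Z_1,Z_2)$ of these measures, the equality case of Minkowski's inequality gives
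\begin{equation}\label{eq:mink}
\|Z_2-Z_1\|=\lambda\|Z_1-Z_0\|\quad\text{almost surely.}
\end{equation}
The use of smooth points in the next proof goes back to Figiel \cite{F}.

\begin{proposition}\label{prop:dirac}
Let $\Phi:\Wp(X)\to\Wp(Y)$ be an isometric embedding with $\Phi(\delta_0)=\delta_0$. Then there is a linear isometry $L:X\to Y$ with $\Phi(\delta_x)=\delta_{Lx}$ for all $x$.
\end{proposition}

\begin{proof}
Put $K_x=\supp\Phi(\delta_x)$. Fix $x\ne x'$, let $r=\|x-x'\|$, and set $\eta_t=\Phi(\delta_{x+t(x'-x)})$. Let $(Z_0,Z_1)$ be an optimal coupling of $\eta_0,\eta_1$, and let $V=\|Z_1-Z_0\|$. By \eqref{eq:mink}, for $t>1$ there are random vectors $Z_{\pm t}$ with laws $\eta_{\pm t}$ and $\|Z_{\pm t}\|\le\|Z_0\|+tV$. The independent coupling of $\eta_t$ and $\eta_{-t}$ gives
\[
2tr\le t\|V+V'\|_{L^p}+O(1),
\]
where $V'$ is an independent copy of $V$. Since $\|V\|_{L^p}=r$, letting $t\to\infty$ forces $V=V'$, so $V=r$ almost surely. Taking one of the two points to be $0$, we see that $K_x$ lies on the sphere of radius $\|x\|$. In general, each point of $K_x$ is within distance $\|x-x'\|$ of some point of $K_{x'}$.

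Let $v$ be a unit vector at which the norm of $X$ is differentiable, with derivative $\xi$. The sets $K_{tv}$ and $K_{-tv}$ lie in $tB_Y$, and the corresponding measures have distance $2t$. The independent coupling shows that $\|a-b\|=2t$ for all $a\in K_{tv}$ and $b\in K_{-tv}$. For $y\in K_x$ and $y'\in K_{x'}$ we deduce
\[
\|y-y'\|\ge2t-\|tv-x\|-\|tv+x'\|\longrightarrow\xi(x-x')\qquad(t\to\infty).
\]
Such vectors $v$ are dense in the unit sphere, so $\|y-y'\|\ge\|x-x'\|$. By Lemma \ref{lem:expand}, every selection $s(x)\in K_x$ is a linear isometry. A selection can be changed at a single point, so each $K_x$ is a singleton.
\end{proof}

\section{Blow-downs and duality}\label{sec:dual}

Let $\tau_x$ and $D_t$ denote the push-forwards by $z\mapsto z+x$ and $z\mapsto tz$. Given an isometric embedding $\Phi$, the maps $\Phi_t=D_{1/t}\Phi D_t$ are isometric embeddings as well. For fixed $\mu$, apply \eqref{eq:mink} to $\Phi(\delta_0),\Phi(\mu),\Phi(D_t\mu)$, with a fixed optimal coupling $(Z_0,Z_1)$ of the first two. For $t\ge1$, it shows that $\Phi_t(\mu)$ is the law of a vector of norm at most $\|Z_0\|+\|Z_1-Z_0\|$. So these measures form a relatively compact set. By separability, there is a sequence $t_k\to\infty$ such that $\Phi_{t_k}$ converges pointwise to an isometric embedding $\Psi$. We call $\Psi$ a \emph{blow-down} of $\Phi$. It satisfies $\Psi(\delta_0)=\delta_0$, so Proposition \ref{prop:dirac} applies to it.

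Put $F(x)=\|x\|^p$. Let $\Omega\subset X$ be the set of full measure on which $F$ is differentiable, and let $J=DF:\Omega\to X^*$. By convexity, $J$ is continuous on $\Omega$. With $q=p/(p-1)$, define for $\alpha\in\W_q(X^*)$ and $\eta\in\Wp(X)$
\[
[\alpha,\eta]=\max\E\,\Xi(Z),\qquad C(\alpha,\eta)=[\alpha,\eta]-m(\alpha)\big(m(\eta)\big),
\]
where the maximum is over all couplings $(\Xi,Z)$ of $\alpha$ and $\eta$. Both quantities are continuous, and $C$ does not change when either measure is translated.

\begin{lemma}\label{lem:var}
If $\mu_k\to\mu$ in $\Wp(X)$, $\mu(\Omega)=1$ and $t_k\to\infty$, then for every $\eta\in\Wp(X)$,
\[
t_k\big(\dwp^p(\mu_k,\delta_0)-\dwp^p(\mu_k,D_{1/t_k}\eta)\big)\longrightarrow[J_\#\mu,\eta].
\]
\end{lemma}

\begin{proof}
The left side is the maximum, over couplings of $\mu_k$ and $\eta$, of the integral of $\Delta_k(v,z)=t_k(F(v)-F(v-z/t_k))$. For $t_k\geq1$ we have $|\Delta_k(v,z)|\le p(\|v\|+\|z\|)^p$. By convexity, $\Delta_k(v_k,z_k)\to J(v)z$ whenever $(v_k,z_k)\to(v,z)\in\Omega\times X$. Hence the integrals converge along any weakly convergent sequence of couplings, by uniform integrability. Every sequence of couplings of $\mu_k,\eta$ subconverges to a coupling of $\mu,\eta$, and by gluing every coupling of $\mu,\eta$ is such a limit. Finally, every coupling of $J_\#\mu$ and $\eta$ comes from one of $\mu$ and $\eta$.
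\end{proof}

The set $J(\Omega)$ spans $X^*$ and is invariant under multiplication by real numbers. Fix a basis $\xi_1,\dots,\xi_n$ of $X^*$ in $J(\Omega)$, and put
\[
\mathcal A=\bigcup_{i,j}\operatorname{span}(\xi_i,\xi_j)\subset J(\Omega)-J(\Omega).
\]
For $0<s<1$ and a vector or functional $v$, consider the centered measure
\[
\beta(s,v)=(1-s)\delta_{-sv}+s\delta_{(1-s)v}.
\]
Let $Q_{\xi,\eta}$ be the quantile function of $\xi(Z-m(\eta))$, where $Z$ has law $\eta$. Monotone rearrangement gives
\begin{equation}\label{eq:quant}
C(\beta(s,\xi),\eta)=\int_{1-s}^1Q_{\xi,\eta},
\end{equation}
and the same holds with the roles of $X$ and $X^*$ exchanged.

\begin{proposition}\label{prop:dual}
Let $\Phi:\Wp(X)\to\Wp(X)$ be an isometric embedding with a blow-down $\Psi$ that fixes all Dirac masses, and put $\nu=\Phi(\delta_0)$. Then $\Phi$ commutes with translations, and $m(\Phi\eta)=m(\eta)+m(\nu)$. Moreover, for all $s\in(0,1)$ and $\xi\in\mathcal A$ there is $\alpha_{s,\xi}\in\W_q(X^*)$ such that
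\begin{equation}\label{eq:dual}
C(\alpha_{s,\xi},\Phi\eta)=C(\alpha_{s,\xi},\nu)+C(\beta(s,\xi),\eta)\qquad\text{for all }\eta\in\Wp(X).
\end{equation}
If $\Psi$ is the identity, one can take $\alpha_{s,\xi}=\beta(s,\xi)$.
\end{proposition}

\begin{proof}
We have $\dwp^p(\Phi_{t_k}\mu,D_{1/t_k}\Phi\eta)=\dwp^p(\mu,D_{1/t_k}\eta)$. Subtract this from the same identity for $\eta=\delta_0$, and apply Lemma \ref{lem:var}. We obtain
\begin{equation}\label{eq:pair}
[J_\#\Psi\mu,\Phi\eta]-[J_\#\Psi\mu,\nu]=[J_\#\mu,\eta]\qquad\text{if }\mu(\Omega)=(\Psi\mu)(\Omega)=1 .
\end{equation}
The choices $\mu=\delta_v$, $v\in\Omega$, give the formula for barycenters.

Let $v$ be a multiple of an extreme point of $B_X$, and let $(Z,Z')$ be an optimal coupling of $\Phi\eta$ and $\Phi\tau_v\eta$. Then $\E(Z'-Z)=v$ and $\E\|Z'-Z\|^p=\|v\|^p$. By Jensen's inequality $\|Z'-Z\|=\|v\|$ almost surely, and extremality gives $Z'-Z=v$. The extreme points span $X$. So $\Phi$, and hence $\Psi$, commutes with all translations.

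Write $\xi=J(w)-J(v)$ with $v,w\in\Omega$, and let $\mu=(1-s)\delta_v+s\delta_w$. Then $J_\#\mu$ is a translate of $\beta(s,\xi)$. By Fubini's theorem, \eqref{eq:pair} applies to $\tau_x\mu$ for almost every $x$. Let $x\to0$ through such points. The measures $J_\#\tau_x\mu$ converge to $J_\#\mu$. Since $\|J(z)\|^q=p^q\|z\|^p$, the measures $J_\#\tau_x\Psi\mu$ subconverge in $\W_q(X^*)$ to some $\alpha$, which is $J_\#\mu$ if $\Psi$ is the identity. Thus
\[
[\alpha,\Phi\eta]-[\alpha,\nu]=[J_\#\mu,\eta]\qquad\text{for all }\eta.
\]
Testing with Dirac masses $\eta$ gives $m(\alpha)=m(J_\#\mu)$, and \eqref{eq:dual} follows.
\end{proof}

\section{Isometric embeddings for $p>1$}\label{sec:p}

\subsection{First case: Dirac masses are fixed}

In this subsection $\Phi:\Wp(X)\to\Wp(X)$ is an isometric embedding that fixes every Dirac mass. Then so do its blow-downs. By Proposition \ref{prop:dual}, $\Phi$ preserves barycenters, commutes with translations, and satisfies
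\begin{equation}\label{eq:dual0}
C(\alpha_{s,\xi},\Phi\eta)=C(\beta(s,\xi),\eta)\qquad(\xi\in\mathcal A).
\end{equation}
As in \cite{GTV2,BSTV}, it also preserves the potentials $x\mapsto\dwp^p(\eta,\delta_x)$, that is,
\begin{equation}\label{eq:pot}
F*\Phi\eta=F*\eta .
\end{equation}

Let $\dir\eta$ be the linear span of $\supp\eta-\supp\eta$. Then
\begin{equation}\label{eq:orth}
C(\alpha,\eta)=0\quad\Longleftrightarrow\quad\dir\alpha\text{ annihilates }\dir\eta .
\end{equation}
Indeed, $C(\alpha,\eta)=0$ means that the product coupling is optimal. Its support is then monotone: $(\zeta-\zeta')(z-z')\ge0$ for all $\zeta,\zeta'\in\supp\alpha$ and $z,z'\in\supp\eta$. Exchanging $z$ and $z'$ gives equality. The converse is clear. The Euclidean form of this criterion is due to Kloeckner \cite[Section 6]{K}, and a related one is central in \cite{L}.

\begin{lemma}\label{lem:lines}
For every line $\ell$ through $0$ there is a line $\ell'$ through $0$ such that $\Phi$ maps centered measures on $\ell$ to centered measures on $\ell'$.
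\end{lemma}

\begin{proof}
Let $\ell=\R e_1$. After relabeling and scaling, we may assume $\xi_1(e_1)=1$. The functionals $\zeta_1=\xi_1$ and $\zeta_i=\xi_i-\xi_i(e_1)\xi_1$, $i\ge2$, belong to $\mathcal A$ and form a basis. Its dual basis $e_1,\dots,e_n$ starts with $e_1$. By \eqref{eq:dual0} and \eqref{eq:orth}, $\dir\alpha_{1/2,\zeta_i}$ annihilates $\dir\Phi\beta(\frac12,e_j)$ if and only if $i\ne j$. So we can choose $a_i$ and $b_j$ in these spaces with $a_i(b_j)=\delta_{ij}$. In particular, the $a_i$ are linearly independent. If $\eta$ is supported on $\ell$, the same two relations show that $a_2,\dots,a_n$ annihilate $\dir\Phi\eta$. We can therefore take $\ell'=\R b_1$.
\end{proof}

\begin{lemma}\label{lem:two}
For all $s\in(0,1)$ and $v\in X$ there is $v'\in X$ with $\Phi\beta(s,v)=\beta(s,v')$.
\end{lemma}

\begin{proof}
If $F$ is a polynomial, then $p$ is an even integer. This leaves three cases.

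\smallskip
\emph{Case 1: $F$ is not a polynomial.} We analyze \eqref{eq:pot} by the Fourier transform, in the spirit of \cite{GK}. Let $\sigma=\Phi\eta-\eta$, so that $F*\sigma=0$. Then $\hat\sigma$ vanishes on $\supp\hat F$, by the following classical argument of Wiener.

Suppose $\hat\sigma(\xi)\ne0$. Put $F_1=e^{-i\xi}F$ and $\sigma_1=e^{-i\xi}\sigma/\hat\sigma(\xi)$. Then $\sigma_1$ has total mass $1$ and $F_1*\sigma_1=0$. Take a Schwartz function $\chi$ with $\hat\chi=1$ near $0$, and set
\[
\chi_r=r^{-n}\chi(\cdot/r),\qquad u_r=\chi_r-\chi_r*\sigma_1,\qquad w_r(x)=(1+\|x\|/r)^p .
\]
By dominated convergence,
\[
\|u_rw_r\|_{L^1}\le\int\big\|(\chi-\chi(\cdot-z/r))w_1\big\|_{L^1}\,d|\sigma_1|(z)<1
\]
for large $r$. If $\varphi$ is a Schwartz function with $\hat\chi_r\hat\varphi=\hat\varphi$, then $G=F_1*\varphi$ satisfies $G=G*u_r$. Since $G/w_r$ is bounded and $w_r$ is submultiplicative, $G=0$. Hence $\xi\notin\supp\hat F$.

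As $F$ is even, homogeneous and not a polynomial, $\supp\hat F$ contains a line $\R\xi$. Therefore $\xi_\#\Phi\eta=\xi_\#\eta$ for every $\eta$. Together with Lemma \ref{lem:lines}, this proves the claim when $\xi(v)\ne0$. The remaining $v$ follow by continuity.

\smallskip
\emph{Case 2: $F$ is a polynomial and $p\ge4$.} Let $S$ be a centered random variable of variance $1$ with two values $a,b$, and let $v\neq0$. By Lemma \ref{lem:lines}, $\Phi$ maps the law of $Sv$ to the law of some $S'w$, where $S'$ is centered of variance $1$. Expand \eqref{eq:pot} by Taylor's formula and compare the homogeneous parts:
\[
m_k\,\partial_v^kF=m_k'\,\partial_w^kF\qquad(k\le p),\qquad\text{where } m_k=\E S^k,\quad m_k'=\E (S')^k .
\]
For $k=2$ we get $P:=\partial_v^2F=\partial_w^2F$, and so $\partial_w^2P=\partial_v^2P=\partial_v^4F\ne0$. For $k=4$ we now get $m_4=m_4'$. For $k=3$ we get $(m_3\partial_v-m_3'\partial_w)P=0$, and applying $m_3\partial_v+m_3'\partial_w$ gives $m_3'=\pm m_3$. After possibly changing the signs of $S'$ and $w$, the first four moments of $S$ and $S'$ agree. Then $\E(S'-a)^2(S'-b)^2=0$, so $S'$ has the same law as $S$.

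\smallskip
\emph{Case 3: $X$ is Euclidean and $p=2$.} Identify $X^*$ with $X$. For centered measures,
\[
2C(\mu,\eta)=d_{\W_2}^2(\mu,\delta_0)+d_{\W_2}^2(\eta,\delta_0)-d_{\W_2}^2(\mu,\eta),
\]
so $\Phi$ preserves $C$. Let $\mathcal Q\subset L^2(0,1)$ be the cone of nondecreasing functions with mean zero. For $Q\in\mathcal Q$ and a unit vector $e$, write $Q\cdot e$ for the law of $Qe$. Then $C(Q\cdot e,\eta)=\langle Q,Q_{e,\eta}\rangle$. By Lemma \ref{lem:lines},
\[
\Phi(Q\cdot e)=(\Lambda_eQ)\cdot e'
\]
for a unit vector $e'$ and a map $\Lambda_e:\mathcal Q\to\mathcal Q$. This map preserves inner products, so it is additive and positively homogeneous. By \eqref{eq:orth}, $e\mapsto e'$ takes orthonormal bases to orthonormal bases.

For centered $\eta$ we have $\langle\Lambda_eQ_{e,\eta},Q_{e',\Phi\eta}\rangle=\|Q_{e,\eta}\|^2$, and hence $\|Q_{e',\Phi\eta}\|\ge\|Q_{e,\eta}\|$. Summed over an orthonormal basis, the squares of both sides give the second moment of $\eta$. So equality holds, and
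\[
Q_{e',\Phi\eta}=\Lambda_eQ_{e,\eta}.
\]
Taking $\eta=Q\cdot d$ gives $|\langle e',d'\rangle|=|\langle e,d\rangle|$ for all unit vectors $e,d$. On a small spherical cap we can choose the signs of the $e'$ so that inner products are preserved. Thus $e'=Ue$ on the cap for some orthogonal $U$, and then $d'=\pm Ud$ for all $d$. Composing with $\Phi_U^{-1}$ does not affect the claim, so we may assume that $e'=e$ for all $e$. Now $\eta=Q\cdot d$ shows that $\Lambda_e=\Lambda_d$ if $\langle e,d\rangle>0$. The sphere is connected, so there is a single map $\Lambda$ with
\begin{equation}\label{eq:Lambda}
Q_{e,\Phi\eta}=\Lambda Q_{e,\eta}\qquad\text{for all }e\in X.
\end{equation}

Let $\eta$ be centered and supported on the three vertices of a nondegenerate triangle, one of which has mass $s$. By \eqref{eq:Lambda}, the support of $\rho=\Phi\eta$ affinely spans the plane of the triangle. We claim that for distinct $y,y'\in\supp\rho$, the vector $y-y'$ is parallel to a side. Otherwise take $e\ne0$ in this plane, orthogonal to $y-y'$, and put $e_\pm=e\pm\eps(y-y')$. For small $\eps$, the functionals $e_+$ and $e_-$ order the vertices in the same way. Hence $Q_{e_+,\eta}+Q_{e_-,\eta}=Q_{2e,\eta}$, and by \eqref{eq:Lambda} the same holds for $\rho$. Taking $L^2$-norms gives
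\[
\int\langle e_+,z\rangle\langle e_-,z\rangle\,d\rho(z)=\langle Q_{e_+,\rho},Q_{e_-,\rho}\rangle .
\]
So $(e_+,e_-)_\#\rho$ is an optimal coupling and has monotone support. This fails at $y,y'$, which proves the claim.

Thus $\supp\rho$ contains the vertices of a triangle with sides parallel to those of the first. In affine coordinates in which these vertices are $(0,0),(1,0),(0,1)$, every point $(a,b)$ of $\supp\rho$ satisfies
\[
ab(a+b)=(a-1)b(a+b-1)=a(b-1)(a+b-1)=0 ,
\]
so it is one of the vertices. Let $q_s\in\mathcal Q$ be the unit vector which is constant except for a jump at $1-s$. Projecting along a side, we conclude from \eqref{eq:Lambda} that $\Lambda q_s=q_{s'}$ for some $s'$.

Since $q_{1/2}\cdot e=q_{1/2}\cdot(-e)$, the law of $\Lambda q_{1/2}$ is symmetric, and so $\Lambda q_{1/2}=q_{1/2}$. Finally $\langle q_s,q_{1/2}\rangle^2=\min\{\frac s{1-s},\frac{1-s}s\}$, which forces $s'\in\{s,1-s\}$. Hence $\Phi\beta(s,v)=\beta(s,\pm v)$.
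\end{proof}

We now pass from two-point measures to all measures. For isometries over geodesic spaces, a reduction of this kind is the subject of \cite{ACL}.

\begin{proposition}\label{prop:fix}
If an isometric embedding $\Phi:\Wp(X)\to\Wp(X)$ fixes all Dirac masses, then $\Phi=\Phi_U$ for a partial rotation $U$. If $p\ne2$, then $U$ is the identity.
\end{proposition}

\begin{proof}
For $s<\frac12$ the map $v\mapsto\beta(s,v)$ is injective, so Lemma \ref{lem:two} defines a map $U_s$ by $\Phi\beta(s,v)=\beta(s,U_sv)$. It preserves norms. The map $(s,v)\mapsto U_sv$ has a closed graph, so it is continuous. If $v_1,v_2$ are close to a given $v\ne0$, then matching corresponding atoms is optimal, and
\[
\dwp^p(\beta(s,v_1),\beta(s,v_2))=\big((1-s)s^p+s(1-s)^p\big)\|v_1-v_2\|^p .
\]
Hence $U_s$ preserves distances locally on $X\setminus\{0\}$, and it is open there by invariance of domain. By Mankiewicz's theorem \cite{M}, an isometry between connected open subsets of normed spaces is affine. As $X\setminus\{0\}$ is connected, $U_s$ is a linear isometry. Lemma \ref{lem:lines} gives $U_sv=\pm U_rv$, so by continuity $U_s=U$ does not depend on $s$. Since $\beta(1-s,v)=\beta(s,-v)$, we obtain $\Phi\beta(s,v)=\beta(s,Uv)$ for all $s\in(0,1)$.

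Insert $\eta=\beta(r,v)$ into \eqref{eq:dual0}, for all $r$ and $v$. By \eqref{eq:quant} and the Cram\'er--Wold theorem, $\alpha_{s,\xi}$ is a translate of $\beta(s,\xi\circ U^{-1})$. Using \eqref{eq:dual0} and \eqref{eq:quant} again, we see that for centered $\eta$ the measures $\eta$ and $U^{-1}_\#\Phi\eta$ have the same image under each $\xi\in\mathcal A$. So they have the same image under each map $(\xi_1,\xi_j):X\to\R^2$. If $\supp\eta$ is finite and $\xi_1$ is injective on it, the two measures are therefore equal. By density and translation, $\Phi=\Phi_U$.

It remains to identify $U$. Put $B(x,z)=F(x+Uz)-F(x+z)$. By \eqref{eq:pot}, $B(x,\cdot)$ has integral zero against every centered measure of finite support, so it is linear. Since $F\circ U=F$, we have $B(x,z)=-B(z,U^{-1}x)$, and so $B$ is bilinear. It is also homogeneous of degree $p$. If $p\ne2$, then $B=0$, and $x=-z$ gives $Uz=z$.

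If $p=2$, let $H$ be the range and $H'$ the kernel of $U-I$. For $h'\in H'$ we have $B(h',z)=0$, and thus
\[
F(h'+(U-I)z)-F(h')=B(h'-z,z)=-B(z,z).
\]
The case $h'=0$ shows that $F$ is a quadratic form on $H$. The general case reads $F(h'+h)=F(h')+F(h)$ for $h\in H$. In particular $H\cap H'=\{0\}$, so $X=H\oplus H'$ and $U$ is a partial rotation.
\end{proof}

\subsection{Second case: arbitrary embeddings}

We still have to exclude higher-dimensional analogues of the translations of quantile functions.

\begin{proof}[Proof of Theorem \ref{thm1}]
The listed maps are isometries. For $\Phi_U$ this is the observation of \cite{K,CGKS}: in the Euclidean summand, the quadratic cost of a coupling is the squared distance of the barycenters plus the cost of the centered coupling.

Let $\Phi$ be an isometric embedding and $\Psi$ a blow-down. By Propositions \ref{prop:dirac} and \ref{prop:fix}, $\Psi=L_\#\circ\Phi_U$, with $U=I$ unless $p=2$. This is a bijection which commutes with dilations. So $\tilde\Phi=\Psi^{-1}\circ\Phi$ has the identity as a blow-down. With $\nu=\tilde\Phi(\delta_0)$, Proposition \ref{prop:dual} and \eqref{eq:quant} give
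\begin{equation}\label{eq:add}
Q_{\xi,\tilde\Phi\eta}=Q_{\xi,\nu}+Q_{\xi,\eta}\qquad(\xi\in\mathcal A).
\end{equation}

Fix $i$, choose $j\ne i$, and take $e\in X$ with $\xi_j(e)=1$ and $\xi_i(e)=0$. Put $\rho=\tilde\Phi\beta(\frac12,e)$ and $\zeta_t=\xi_j+t\xi_i$ for $t\in\R$. By \eqref{eq:add}, $Q_{\zeta_t,\rho}$ jumps by at least $1$ at $\frac12$. So $\supp\rho$ splits into two sets $S_t^+,S_t^-$ of mass $\frac12$, with
\begin{equation}\label{eq:gap}
\zeta_t(z-z')\ge1\qquad(z\in S_t^+,\ z'\in S_t^-).
\end{equation}
A point $z\in\supp\rho$ belongs to $S_t^\pm$ exactly when $\rho\{w:\pm\zeta_t(w-z)<\frac12\}>\frac12$. By Fatou's lemma, both conditions are open in $t$. Hence the splitting does not depend on $t$. Letting $t\to\pm\infty$ in \eqref{eq:gap}, we find that $\xi_i$ is constant on $\supp\rho$. Now \eqref{eq:add} gives $Q_{\xi_i,\nu}=0$.

As $i$ was arbitrary, $\nu=\delta_b$ for some $b$. Then $\tau_{-b}\tilde\Phi$ fixes all Dirac masses. By Proposition \ref{prop:fix} it commutes with dilations, so it equals its blow-down, the identity. Thus $\Phi=L_\#\circ\Phi_U\circ\tau_b=L_\#\circ\tau_b\circ\Phi_U$.
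\end{proof}

\section{Rigidity of the linearized problem}\label{sec:linear}

This section is devoted to the following statement. By duality, it shows in particular that every linear isometric embedding between the Lipschitz-free spaces over $X$ and $Y$ is surjective.

\begin{proposition}\label{prop:linear}
Let $R$ be a linear map from $C_c^\infty(Y)$ to the Lipschitz functions on $X$ vanishing at $0$, with $\Lip(Rh)\le\Lip(h)$. Assume that every $1$-Lipschitz $f$ with $f(0)=0$ is a pointwise limit of functions $Rh_k$ with $\Lip(h_k)\le1$. Then there are $c\ne0$ and an affine bijection $\phi:X\to Y$ multiplying distances by $|c|$, such that $Rh-c^{-1}h\circ\phi$ is constant for every $h$.
\end{proposition}

We associate with each triangle in $X$ a closed flow in $Y$, and show that this flow consists of particles which follow the triangle at constant speed. Lemma \ref{lem:expand} then finishes the proof. The description of Lipschitz-free spaces by vector fields can be found in \cite{CKK}, and cycles are used to study their surjective isometries in \cite{AFGZ,CDT}.

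We say that Lipschitz functions converge \emph{boundedly} if they converge pointwise with bounded Lipschitz constants. Their derivatives along any segment then converge weak$^*$ in $L^\infty$. We shall twice use the Federer--Morse theorem \cite{FM}: a continuous map from a $\sigma$-compact metric space onto a metric space has a Borel right inverse.

\subsection{Flows and lifts}

Consider a line in $X$ with unit direction $v$, and denote derivatives along it by a prime. The space $C_c^\infty(Y)$ has a sequence $(h_j)$ which is dense for the Lipschitz seminorm. So at almost every point $x$ of the line, $(Rh)'(x)$ exists for all $h$. By the Hahn--Banach and Riesz theorems, there is a measure $\pi_{x,v}$ on $Y\times B_Y$, of total variation at most $1$, such that
\[
(Rh)'(x)=\int Dh(y)u\;d\pi_{x,v}(y,u)\qquad\text{for all }h\in C_c^\infty(Y).
\]
We make it positive by applying $u\mapsto-u$ to its negative part. Positive measures of mass at most $1$ form a vaguely compact metrizable set. Applying the Federer--Morse theorem to $\pi\mapsto(\int Dh_j(y)u\,d\pi)_j$, we can choose $\pi_{x,v}$ measurably along the line. We make such a choice for each line, and let $\pi_{x,-v}$ be the image of $\pi_{x,v}$ under $u\mapsto-u$. No measurability across different lines will be needed.

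A \emph{triangle} is the oriented boundary of a nondegenerate triangle in $X$. For a triangle or an oriented segment $\Gamma$, with unit tangent $v(x)$ and arclength $dx$, let
\[
d\pi_\Gamma(x,y,u)=d\pi_{x,v(x)}(y,u)\,dx .
\]
For a triangle we have
\begin{equation}\label{eq:closed}
\int Dh(y)u\;d\pi_\Gamma=\int_\Gamma(Rh)'\,dx=0 .
\end{equation}
By approximation, the left side vanishes for all bounded $C^1$ functions $h$ with bounded derivative.

A Lipschitz function $g$ on $Y$ is a \emph{lift} of a Lipschitz function $f$ on $X$ if
\begin{equation}\label{eq:lift}
\int\big(g(y)Dh(y)u+h(y)f'(x)\big)\,d\pi_\Gamma=0
\end{equation}
for all triangles $\Gamma$ and all $h\in C_c^\infty(Y)$. This relation is linear and closed under bounded convergence. Constants are lifts of $0$.

\begin{lemma}\label{lem:lift}
Let $f$ be $1$-Lipschitz on $X$.
\begin{enumerate}
\item Suppose $|f'|=1$ almost everywhere on a segment $I$, and $Rh_k\to f-f(0)$ with $\Lip(h_k)\le1$. Then $Dh_k(y)u\to f'(x)$ in $L^2(\pi_I)$. Also, on every line almost every $\pi_{x,v}$ is a probability measure.
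\item The function $f$ has a $1$-Lipschitz lift.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\int f'(x)Dh_k(y)u\,d\pi_I=\int_If'(Rh_k)'\,dx\to|I|$. The integrand is bounded by $1$, and $\pi_I$ has mass at most $|I|$. Both claims follow, since every segment admits such an $f$.

(2) The $1$-Lipschitz functions on $Y$ vanishing at $0$ form a compact set under pointwise convergence. So it suffices to satisfy \eqref{eq:lift} for finitely many triangles. Let $\Sigma$ be their union and let $0<\delta<1$. Choose finitely many disjoint closed segments covering $\Sigma$ up to length $\delta$. On each of them, approximate $(1-\delta)f$ uniformly by a piecewise linear function with slopes $\pm1$. The segments have positive mutual distances, so a sufficiently good approximation is $1$-Lipschitz on their union. Extend it to a $1$-Lipschitz function $f_\delta$ on $X$. We can arrange that $f_\delta\to f$ uniformly on $\Sigma$ as $\delta\to0$.

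Take $1$-Lipschitz $h_k$ with $Rh_k\to f_\delta-f_\delta(0)$, and a limit point $g_\delta$ of $h_k-h_k(0)$. Apply \eqref{eq:closed} to $(h_k-h_k(0))h$ and use (1). It follows that the integral in \eqref{eq:lift} for the pair $f_\delta,g_\delta$ has absolute value at most $2\delta\sup|h|$. Any limit point of $g_\delta$ as $\delta\to0$ has the required property.
\end{proof}

Fix a triangle $\Gamma$. A Borel function on $Y$ is a \emph{$\Gamma$-lift} of $f$ if it is a limit in $\pi_\Gamma$-measure of lifts of functions which have the same derivative as $f$ along $\Gamma$. This relation is linear, and the $\Gamma$-lifts of $f$ are closed under convergence in measure. They obey a chain rule.

\begin{lemma}\label{lem:chain}
Let $\varphi=(\varphi_1,\dots,\varphi_m)$ consist of $\Gamma$-lifts of $f_1,\dots,f_m$. If $\Theta\in C^1(Y\times\R^m)$ is bounded with bounded derivative, then
\[
\int\Big(D_y\Theta(y,\varphi(y))u+\sum_{j=1}^m\partial_j\Theta(y,\varphi(y))f_j'(x)\Big)\,d\pi_\Gamma=0 .
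\]
\end{lemma}

\begin{proof}
By dominated convergence, we may assume that the $\varphi_j$ are lifts. Let $\varphi^\eps$ be a mollification of $\varphi$. For $h\in C_c^\infty(Y)$, \eqref{eq:closed} and \eqref{eq:lift} give
\[
\int h\,D\varphi_j^\eps u\,d\pi_\Gamma=-\int\varphi_j^\eps\,Dh\,u\,d\pi_\Gamma\longrightarrow\int hf_j'\,d\pi_\Gamma .
\]
The derivatives $D\varphi_j^\eps$ are uniformly bounded, so the first integral converges to the last for every integrable $h(y)$. Now apply \eqref{eq:closed} to $\Theta(y,\varphi^\eps(y))$ and let $\eps\to0$.
\end{proof}

Lifts need not be unique at this stage, so we normalize them. Let $\kappa=(\kappa_1,\kappa_2,\dots)$ be a sequence which is dense among the $1$-Lipschitz lifts of $0$. Let $\theta$ be a Borel right inverse of $\kappa:Y\to\kappa(Y)\subset\R^{\mathbb N}$. For any lift $g$ of $f$, put
\[
Ef=g-g\circ\theta\circ\kappa .
\]
Lifts of $0$ are constant on the fibers of $\kappa$. Hence $Ef$ does not depend on $g$, and $E$ is linear and vanishes on constants. We record two more properties.
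\begin{enumerate}
\item[(E1)] If $f_k\to f$ boundedly, then $Ef_k\to Ef$ pointwise. Indeed, choose lifts $g_k$ with $g_k(0)=0$ and bounded Lipschitz constants. Every limit point of $(g_k)$ is a lift of $f$.
\item[(E2)] For every triangle $\Gamma$, the function $Ef$ is a $\Gamma$-lift of $f$. Indeed, $g\circ\theta\circ\kappa$ is a limit in measure of functions $w(\kappa_1,\dots,\kappa_m)$ with $w\in C_c^\infty(\R^m)$. These are lifts of $0$ by Lemma \ref{lem:chain}.
\end{enumerate}

\subsection{Localization}

For a finite union of segments $\Sigma\subset X$ and $z\in X$, define
\[
\zeta_\eps^{z}(x)=\min\big\{1,\,(2-\operatorname{dist}(x,\Sigma+z)/\eps)_+\big\}.
\]
This function equals $1$ on the $\eps$-neighborhood of $\Sigma+z$. The next lemma uses $n\ge2$.

\begin{lemma}\label{lem:thin}
For every Lipschitz $f$ and every $y\in Y$, we have $\int_{B_X}|E(f\zeta_\eps^z)(y)|\,dz\to0$ as $\eps\to0$. Consequently, given a finite measure $\pi$ on $Y$ and countably many pairs $(f,\Sigma)$, there is a sequence $\eps_k\to0$ such that, for almost every $z\in B_X$ and each pair, $E(f\zeta_{\eps_k}^z)\to0$ holds $\pi$-almost everywhere.
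\end{lemma}

\begin{proof}
By (E1), $E(f\zeta_\eps^z)(y)$ is continuous in $z$. Let $s_\eps(z)$ be its sign for $z\in B_X$, and $0$ elsewhere. Applying (E1) to Riemann sums shows that the integral equals $E\big(f\cdot(s_\eps*\zeta_\eps^0)\big)(y)$. The convolutions have uniformly bounded supports, and
\[
\sup|s_\eps*\zeta^0_\eps|\le\|\zeta^0_\eps\|_{L^1}=O(\eps^{n-1}),\qquad
\Lip(s_\eps*\zeta^0_\eps)\le\|D\zeta^0_\eps\|_{L^1}=O(\eps^{n-2}).
\]
So $f\cdot(s_\eps*\zeta_\eps^0)\to0$ boundedly, and (E1) gives the first claim. This implies convergence in measure for $dz\otimes\pi$, and a diagonal subsequence gives the second claim.
\end{proof}

Call $(x,v)$ \emph{regular} if $\pi_{x,v}$ is a probability measure and is the weak limit of $\frac1{2r}\int_{-r}^r\pi_{x+tv,v}\,dt$ as $r\to0$. By Lebesgue's differentiation theorem, this holds at almost every point of every line.

\begin{lemma}\label{lem:law}
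If $(x,v)$ and $(\tilde x,\tilde v)$ are regular and $f(x)=f(\tilde x)$, then $Ef$ has the same law under $\pi_{x,v}$ and under $\pi_{\tilde x,\tilde v}$.
\end{lemma}

\begin{proof}
Suppose first that $f$ is constant on a connected open set $O$ containing $x$ and $\tilde x$. Let $g$ be a lift of $f$, let $\chi\in C_c^\infty(\R^{m+1})$, and put
\[
G=\chi(g,\kappa_1,\dots,\kappa_m),\qquad M(w,e)=\int G\,d\pi_{w,e}.
\]
Let $\Gamma\subset O$ be a triangle, and let $g_0$ be a lift of an arbitrary Lipschitz function $f_0$. Apply Lemma \ref{lem:chain} to $G\,\eps^{-1}\sin(\eps g_0)$ and let $\eps\to0$. We get $\int_\Gamma Mf_0'=0$. Every bounded function of mean zero on $\Gamma$ has the form $f_0'$, so $M$ is almost everywhere constant on $\Gamma$.

Any two segments in an open ball are connected by a chain of triangles in that ball, in which consecutive triangles share a side. Since $O$ is connected, $M$ equals one and the same constant almost everywhere on every segment in $O$. By regularity, $M(x,v)=M(\tilde x,\tilde v)$. Hence $(g,\kappa)$ has the same law under both measures, and so does $Ef$.

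In general we may assume $f(x)=f(\tilde x)=0$. By (E1), we may replace $f$ by $\operatorname{sgn}(f)(|f|-\delta)_+$, and so assume that $f$ vanishes on balls around $x$ and $\tilde x$. Take $\Sigma=[x,\tilde x]$. For small $z$, the first part of the proof applies to $f-f\zeta_\eps^z$. By Lemma \ref{lem:thin}, we can choose such a $z$ and $\eps_k\to0$ so that $E(f\zeta^z_{\eps_k})\to0$ almost everywhere for both measures. The claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:linear}}

Fix a regular pair $(x_*,v_*)$. Fix also a countable set $\mathcal D$ of $1$-Lipschitz functions on $X$ which is pointwise dense among all of them and contains the constant $1$. Identify $X$ with $\R^n$. Apply Lemma \ref{lem:thin} to $\pi_{x_*,v_*}$, to all $f\in\mathcal D$, and to all triangles with rational vertices. Choose $z$ for which its conclusion holds and for which none of the translated triangles contains $x_*$.

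Call a triangle \emph{admissible} if one vertex is $z$ and the others lie in $A=z+\mathbb Q^n$. Any two admissible triangles are connected by a chain of admissible triangles in which consecutive ones share a side at $z$. Each admissible $\Gamma$ comes with cutoffs $\zeta_k$ which equal $1$ on $\Gamma$, vanish at $x_*$ for large $k$, and satisfy
\begin{equation}\label{eq:small}
E(f\zeta_k)\to0\quad\pi_{x_*,v_*}\text{-almost everywhere, for all }f\in\mathcal D .
\end{equation}

\smallskip
\emph{Step 1: the speed.} Let $\Gamma$ be admissible, let $f\in\mathcal D$, and let $(x,v)$ be regular with $x\in\Gamma$. For large $k,l$, the functions $\zeta_k-\zeta_l$ and $(f-f(x))\zeta_k$ vanish at both $x$ and $x_*$. By Lemma \ref{lem:law} and \eqref{eq:small},
\[
E\zeta_k-E\zeta_l\to0\qquad\text{and}\qquad E(f\zeta_k)-f(x)E\zeta_k\to0
\]
in $\pi_{x,v}$-measure. Integrating over $x$, we get the same in $\pi_\Gamma$-measure. So $E\zeta_k$ converges in measure to a function $c(y)$, and $E(f\zeta_k)$ converges to a function $\varphi_f(y)$ with
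\begin{equation}\label{eq:cf}
\varphi_f(y)=c(y)f(x)\qquad\pi_\Gamma\text{-almost everywhere.}
\end{equation}
By (E2), $c$ is a $\Gamma$-lift of $0$ and $\varphi_f$ is a $\Gamma$-lift of $f$.

If two admissible triangles share a side $I$, the same argument applies to the difference of their cutoffs. So their functions $c$ agree $\pi_I$-almost everywhere. Moreover, Lemma \ref{lem:law} applied to $\zeta_k$ shows that the law of $c$ under $\pi_{x,v(x)}$ is the same for almost all $x\in\Gamma$. This law is therefore the same for all admissible triangles.

\smallskip
\emph{Step 2: the speed is not zero.} Let $h\in C_c^\infty(Y)$, and let $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. Apply Lemma \ref{lem:chain} to $h(y)\chi(c/\eps)\sin\varphi_f$ and let $\eps\to0$. By \eqref{eq:cf},
\[
\int_{\{c=0\}}h(y)f'(x)\,d\pi_\Gamma=0 .
\]
This holds for $f\in\mathcal D$, and hence for all Lipschitz $f$. So for almost every $y$ with $c(y)=0$, the conditional law of $x$ given $y$ is uniform on $\Gamma$.

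Take a side $I$ of $\Gamma$ and $n+1$ mutually orthogonal functions $r_j:I\to\{-1,1\}$. Each is the derivative along $I$ of a $1$-Lipschitz function on $X$. By Lemma \ref{lem:lift}(1), $r_j(x)$ is a limit in $L^2(\pi_I)$ of functions $Dh_k(y)u$. Along a subsequence, this convergence holds in $L^2$ of the conditional law given $y$, for almost every $y$. In that space the linear functions of $u$ form a subspace of dimension at most $n$. So the $r_j$ are linearly dependent there, which is impossible if $x$ is conditionally uniform on $I$.

Hence $c\ne0$ almost everywhere. Since $\mathcal D$ separates points, \eqref{eq:cf} now shows that
\begin{equation}\label{eq:xy}
x\text{ is }\pi_\Gamma\text{-almost everywhere a Borel function of }y .
\end{equation}

\smallskip
\emph{Step 3: following a particle.} Let $g=(g_1,\dots,g_m)$ consist of lifts of $f=(f_1,\dots,f_m)\in\mathcal D^m$. By Step 1, the components of $b=g(y)-cf(x)$ are $\Gamma$-lifts of $0$. Let $H\in C_c^\infty(Y\times\R\times\R^m)$ and $f_0\in\mathcal D$. Apply Lemma \ref{lem:chain} to $H(y,c,b)\varphi_{f_0}$; this is allowed since $\varphi_{f_0}$ is bounded where $c$ is. We get
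\[
\int\big(f_0(x)\,c\,D_yH(y,c,b)u+f_0'(x)H(y,c,b)\big)\,d\pi_\Gamma=0 ,
\]
and this extends to all Lipschitz $f_0$. Thus, as $x$ runs around $\Gamma$, the laws of $(y,c,b)$ under $\pi_{x,v(x)}$ solve the continuity equation with velocity $(c\,\E[u\mid x,y],0,0)$. Fix $K$ such that the event $1/K\le|c|\le K$ has positive probability. There is no motion in the variable $c$, so the laws conditioned on this event solve the same equation. Their velocity is bounded.

We use the superposition principle \cite[Lemma 8.1.2 and Theorem 8.2.1]{AGS}. It states that a family of probability measures solving a continuity equation with a bounded Borel velocity field has a weakly continuous version, and that this version consists of the time marginals of a probability measure on the integral curves of the field.

Let $\rho_x$, $x\in\Gamma$, be the $(y,c)$-marginal of the continuous version. It does not depend on $f$ or $g$. By continuity, the full measure is the image of $\rho_x$ under $(y,c)\mapsto(y,c,g(y)-cf(x))$ for every $x\in\Gamma$. Two admissible triangles with a common side have the same $\rho_x$ on that side, including its endpoints. So $\rho_z$ does not depend on $\Gamma$. Fix $(y_0,c_0)\in\supp\rho_z$; then $c_0\ne0$.

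Let $x\in A\setminus\{z\}$, and follow the integral curves along the side $[z,x]$ of an admissible triangle. For $\rho_z$-almost every $(y,c)$ we find a point $y'$ with
\[
\|y'-y\|\le|c|\,\|x-z\|\qquad\text{and}\qquad g(y')-g(y)=c\,(f(x)-f(z)).
\]
Closed balls in $Y$ are compact. So such a point also exists for $(y_0,c_0)$, and by the finite intersection property a single point $\phi(x)$ works for all $f\in\mathcal D$ and all their lifts $g$. With $\phi(z)=y_0$, we have
\begin{equation}\label{eq:phi}
\|\phi(x)-y_0\|\le|c_0|\,\|x-z\|,\qquad g(\phi(x))-g(y_0)=c_0(f(x)-f(z))\qquad(x\in A).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Every $f\in\mathcal D$ has a $1$-Lipschitz lift, so \eqref{eq:phi} gives $\|\phi(x)-\phi(x')\|\ge|c_0|\,\|x-x'\|$. Apply Lemma \ref{lem:expand} to $x\mapsto(\phi(z+x)-y_0)/c_0$. It shows that $\phi$ extends to an affine bijection which multiplies distances by $|c_0|$. By \eqref{eq:phi}, $c_0f\circ\phi^{-1}$ is a lift of $f$ for each $f\in\mathcal D$, and hence for each Lipschitz $f$.

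In particular, any $h\in C_c^\infty(Y)$ is a lift of $f=c_0^{-1}h\circ\phi$. Comparing \eqref{eq:lift} with \eqref{eq:closed}, we obtain
\[
\int k(y)\big(Dh(y)u-f'(x)\big)\,d\pi_\Gamma=0
\]
for all $k\in C_c^\infty(Y)$, and so for all bounded Borel $k$. If $\Gamma$ is admissible, then by \eqref{eq:xy} we may take for $k$ any bounded Borel function of $x$. Hence $(Rh)'=f'$ almost everywhere on $\Gamma$. So $Rh-f$ is constant on $A$, and therefore on $X$. \qed

\section{Isometric embeddings for $p=1$}\label{sec:one}

For a signed measure $\sigma$ with total mass zero and finite first moment, put $\|\sigma\|=\sup_{\Lip(f)\le1}\int f\,d\sigma$. The supremum is attained, and it does not change if we restrict to $f\in C_c^\infty$. By Kantorovich--Rubinstein duality, $d_{\W_1}(\mu,\nu)=\|\mu-\nu\|$. This shows that the maps listed in Theorem \ref{thm2} are isometric embeddings.

For the converse we differentiate $\Phi$ in the weak$^*$ sense, as in \cite{AK}. We use directions that share a Kantorovich potential without symmetries, which will force the derivative to be constant.

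Take affinely independent points $w_0,\dots,w_n\in X$, and $\eps>0$ with $n\eps<\min_{i\ne j}\|w_i-w_j\|$. Put
\[
f(x)=\min_j\big(\|x-w_j\|+j\eps\big),\qquad V_j=\{x:f(x)=\|x-w_j\|+j\eps\}.
\]
The local minimum points of $f$, listed by increasing value, are exactly $w_0,\dots,w_n$. Also, $w_i\notin V_j$ for $i\ne j$. Let $A$ be a countable dense set containing the $w_j$ and a point of each nonempty intersection $V_i\cap V_j$. Enumerate the measures
\[
\delta_x-\delta_{w_j}\qquad(0\le j\le n,\ x\in A\cap V_j,\ x\ne w_j)
\]
as $\sigma_1,\sigma_2,\dots$. They satisfy $\int f\,d\sigma_i=\|\sigma_i\|$. The closed sets $V_j$ cover the connected space $X$, so the $\sigma_i$ span all finitely supported measures on $A$ of total mass zero. Let $\mathcal M$ be the set of finitely supported probability measures on $A$ with an atom at every $w_j$. It is convex and dense in $\W_1(X)$.

\begin{proof}[Proof of Theorem \ref{thm2}]
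Let $\Phi$ be an isometric embedding, and fix $\mu\in\mathcal M$. Choose $\eps_i>0$ such that $\sum\eps_i\|\sigma_i\|<\infty$ and such that $\sum\eps_i\sigma_i$ removes less than $\mu(\{w_j\})$ from each $w_j$. Equip $\mathcal K=\prod_i[0,\eps_i]$ with the product of the normalized Lebesgue measures. For $t\in\mathcal K$ and a Lipschitz function $h$ on $Y$, put
\[
\mu_t=\mu+\sum_it_i\sigma_i,\qquad H_h(t)=\int h\,d\Phi(\mu_t).
\]

\emph{Step 1: the derivative.} By the theorems of Rademacher and Fubini, almost every $t$ has the following property: for each $m$, all $H_h$ with $h\in C_c^\infty(Y)$ are differentiable at $t$ in the first $m$ variables. Indeed, it suffices to check a countable dense set of functions $h$. For a finitely supported sequence $b$, put $\sigma_b=\sum b_i\sigma_i$. Then $|\partial_bH_h(t)|\le\Lip(h)\|\sigma_b\|$. On the other hand, along a segment from $t$ to $t+rb$ in $\mathcal K$,
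\[
r\|\sigma_b\|=\sup_h\int_0^r\partial_bH_h(t+sb)\,ds\le\int_0^r\sup_h\partial_bH_h(t+sb)\,ds ,
\]
where $h$ runs over a countable dense set of $1$-Lipschitz test functions. So for almost every $t$ we have $\sup_h\partial_bH_h(t)=\|\sigma_b\|$ for all rational $b$, and then for all $b$.

For such $t$, the relation $\int R_th\,d\sigma_b=\partial_bH_h(t)$ defines a Lipschitz function $R_th$ on $A$ up to a constant. Extend it to $X$ and normalize it to vanish at $0$. By the Hahn--Banach theorem, $R_t$ satisfies the assumptions of Proposition \ref{prop:linear}. Hence there are $c_t\ne0$ and an affine bijection $\phi_t$, multiplying distances by $|c_t|$, with
\begin{equation}\label{eq:deriv}
\partial_iH_h(t)=c_t^{-1}\int h\circ\phi_t\,d\sigma_i\qquad\text{for all $i$ and all }h\in C_c^\infty(Y).
\end{equation}
Integrate this along coordinate segments and approximate boundedly. By dominated convergence, \eqref{eq:deriv} also holds almost everywhere for any fixed Lipschitz function $h$.

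\smallskip
\emph{Step 2: the derivative is constant on $\mathcal K$.} Let $\bar t=(\eps_i)_i$. Testing with $f$ shows that $\|\mu_{\bar t}-\mu\|=\sum\eps_i\|\sigma_i\|$. Choose a $1$-Lipschitz function $g$ on $Y$ such that $H_g(\bar t)-H_g(0)$ equals this number. The increments of $H_g$ from $0$ to $t$ and from $t$ to $\bar t$ are at most $\sum t_i\|\sigma_i\|$ and $\sum(\eps_i-t_i)\|\sigma_i\|$. Both bounds must therefore be attained, and so $\partial_iH_g=\|\sigma_i\|=\int f\,d\sigma_i$. By \eqref{eq:deriv},
\[
g-c_tf\circ\phi_t^{-1}\quad\text{is constant, for almost every }t.
\]
Thus $c_t>0$ exactly when $g$ is bounded below. Moreover, $\phi_t(w_0),\dots,\phi_t(w_n)$ are the local minimum points of $\operatorname{sgn}(c_t)g$, listed by increasing value. So $g$ determines $\phi_t$, and with it $c_t$. Write $(c,\phi)$ for their common value, and put $T=c^{-1}\phi_\#$. Integrating \eqref{eq:deriv} and using the continuity of $H_h$ on $\mathcal K$, we obtain
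\begin{equation}\label{eq:affine}
\Phi(\mu_t)-T\mu_t=\Phi(\mu)-T\mu\qquad(t\in\mathcal K).
\end{equation}

\smallskip
\emph{Step 3: the global form.} By \eqref{eq:affine}, $T\sigma_i$ is the one-sided derivative of $\Phi$ at $\mu$ in the direction $\sigma_i$. These derivatives determine $c^{-1}(\delta_{\phi(x)}-\delta_{\phi(x')})$ for all $x,x'\in A$, and hence determine $c$ and $\phi$. So $T=T_\mu$ does not depend on the choice of $\mathcal K$.

Say that $\mu'\in\mathcal M$ \emph{follows} $\mu$ if $\mu'-\mu$ is a finite nonnegative combination of the $\sigma_i$. No $\sigma_i$ adds mass to any $w_j$. So in this case we can choose $\mathcal K$ such that $\mu'=\mu_t$ with $t_i<\eps_i$ for all $i$. By \eqref{eq:affine}, the pair $(T_\mu,\Phi(\mu)-T_\mu\mu)$ does not change when we pass from $\mu$ to $\mu'$.

Now let $\mu,\tilde\mu\in\mathcal M$ be arbitrary, and write $\tilde\mu-\mu=\sigma_b$. If $b$ is small, then $\mu+\sum\max(b_i,0)\sigma_i$ follows both $\mu$ and $\tilde\mu$. In general we subdivide the segment from $\mu$ to $\tilde\mu$. So the pair is constant on $\mathcal M$. By density, there is a signed measure $\nu'$ such that
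\[
\Phi(\mu)=c^{-1}\phi_\#\mu+\nu'\qquad\text{for all }\mu\in\W_1(X).
\]
Take $\mu=\delta_x$, where $\phi(x)$ is not an atom of $\nu'$. Since $\Phi(\delta_x)$ is a probability measure, we get $\nu'\ge0$ and $a:=c^{-1}\in(0,1]$. Finally, $\psi=a\phi$ is an affine isometry, and $\nu'=(1-a)\nu$ for some $\nu\in\W_1(Y)$.
\end{proof}

\end{document}
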